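\documentclass[reqno,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\Area}{\mathrm{A}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\cO}{\overline{\Omega}}
\newcommand{\cB}{\overline{B}}
\DeclareMathOperator{\conv}{conv}
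\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\inte}{int}

\title{The Minkowski problem for unbounded convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the Minkowski problem for convex domains of $\R^{d+1}$ with a prescribed proper recession cone, without any invariance or growth assumption, for a class of cones that includes all those with $C^1$ boundary. Every Radon measure is an area measure, and it is the area measure of a domain with spacelike boundary if and only if an explicit family of integrals diverges.

We deduce, in every dimension, a necessary and sufficient condition for a positive function of the normal to be the Gaussian curvature of a complete non-compact convex hypersurface of Euclidean space with given strictly convex spherical image. We do the same for entire spacelike convex hypersurfaces of Minkowski space. Polyhedral examples show that some hypothesis on the cone is needed.
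\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{The Minkowski problem in Euclidean space}

Throughout the article, $d\geq2$. By the theorem of Minkowski, Alexandrov and Fenchel--Jessen, a finite measure $\mu$ on $\Sph^d$ that is not concentrated on a great subsphere is the area measure of a convex body exactly when $\int \vec n\,\dif\mu(\vec n)=0$.

The question also makes sense for non-compact hypersurfaces. Let $\D$ be an open convex subset of a hemisphere and $\phi$ a positive function on $\D$. Is there a complete convex hypersurface with spherical image $\D$ whose Gaussian curvature, as a function of the normal, is $\phi$?

Sufficient conditions were found by Pogorelov \cite{Pog80} and by Chou and Wang \cite{CW95}; see also \cite{HL}. When $\overline\D$ lies in an open hemisphere, Chou and Wang take $\D$ uniformly convex and $C^2$, and require $1/\phi$ to lie between two functions $h\leq g$ of the distance to $\partial\D$ with
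\[
\int_0^{r_0}h(t)\,\dif t=+\infty\qquad\text{and}\qquad\int_0^{r_0}\Bigl(\int_s^{r_0}g(t)\,\dif t\Bigr)^{1/d}\dif s<+\infty\,.
\]
More recently, general measures have been studied for convex sets that lie inside their recession cone. There Schneider has shown that some restriction on the growth of the measure is unavoidable \cite{Sch21}. Sufficient growth conditions are given in \cite{Sch24,SZ,Le26}.

\subsection*{The Minkowski problem in Minkowski space}

In the Minkowski space $\R^{d,1}$, the area measure of a future convex set is a Radon measure on the hyperbolic space $\Hy^d$ \cite{FV16}. Bonsante and Fillastre \cite{BF17} distinguish two problems. The \emph{generalised} one prescribes that measure. The \emph{classical} one prescribes the Gaussian curvature of an entire spacelike convex hypersurface, as a function on $\Hy^d$.

The known results are of two kinds. For data invariant under a uniform lattice, solutions were obtained by Barbot, B\'eguin and Zeghib \cite{BBZ11} and by Bonsante and Fillastre \cite{BF17}. Without invariance, Li \cite{Li95}, Guan, Jian and Schoen \cite{GJS06}, Bonsante and Seppi \cite{BS17}, and Bonsante, Seppi and Smillie \cite{BSS19} prescribe the asymptotic behaviour of the hypersurface and impose bounds on the curvature. For instance, \cite{BSS19} treats $d=2$ with curvature between two positive constants. Guan, Jian and Schoen also raise the problem of prescribing the curvature on a part of $\Hy^d$ only, and treat a half-space.

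\subsection*{The affine Minkowski problem}

Ablondi \cite{Abl26} has introduced an affine framework for such questions. Let $\C\subset\R^{d+1}$ be a proper open convex cone with polar cone $\C^*$. An affine hyperplane is \emph{$\C$-spacelike} if its direction lies in $\mathbb P(\C^*)$. A \emph{$\C$-convex domain} is a convex domain $K$ with recession cone $\overline\C$. It is called \emph{$\C$-spacelike} if each boundary point has a $\C$-spacelike supporting hyperplane.

A Steiner formula attaches to $K$ an \emph{area measure} $\Area(K)$. This is a Radon measure on $\mathbb P(\C^*)$, or equivalently on the Cheng--Yau affine sphere $\Sigma_\C^*\subset\C^*$. For the future cone of $\R^{d,1}$ it is the Lorentzian area measure. When a group divides $\C$, Ablondi proves that every invariant measure is the area measure of a unique domain invariant under a given affine deformation of the group \cite[Theorem~2]{Abl26}.

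We consider arbitrary measures. Our only hypothesis concerns the shape of $\mathbb P(\C^*)$, seen as a bounded convex domain in an affine chart.

\begin{definition*}
Let $\Omega\subset\R^d$ be a bounded convex domain. A set $G\subseteq\partial\Omega$ is \emph{spanning} if it is open in $\partial\Omega$ and $\Omega\subseteq\conv G$. We say that $\Omega$ is
\begin{itemize}
\item \emph{essentially curved} if it has a spanning set that is \emph{nowhere flat}, meaning that none of its non-empty open subsets lies in a hyperplane;
\item \emph{essentially strictly convex} if it has a spanning set made of extreme points of $\cO$.
\end{itemize}
\end{definition*}

The second property implies the first. It holds for strictly convex domains, hence for $\mathbb P(\C^*)$ whenever $\partial\C\setminus\{0\}$ is $C^1$. It also holds for a half-ball, and more generally for the interior of the convex hull of any non-empty open subset of a sphere. The first property holds for every domain with no face of dimension $d-1$.

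\begin{maintheorem}\label{thm:A}
Let $\C$ be a proper open convex cone such that $\mathbb P(\C^*)$ is essentially curved. Then every Radon measure on $\mathbb P(\C^*)$ is the area measure of a $\C$-convex domain.
\end{maintheorem}

In particular, the generalised Minkowski problem in $\R^{d,1}$ has a solution for every Radon measure on $\Hy^d$. By \cite{Sch21}, the solution cannot in general be contained in a translate of $\C$.

A condition appears once the boundary is required to be spacelike. It takes the place of Minkowski's relation $\int\vec n\,\dif\mu=0$.

\begin{maintheorem}\label{thm:B}
Let $\C$ be a proper open convex cone such that $\mathbb P(\C^*)$ is essentially strictly convex. For a Radon measure $\mu$ on $\mathbb P(\C^*)\simeq\Sigma_\C^*$, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\mu$ is the area measure of a $\C$-spacelike $\C$-convex domain;
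\item $\mu$ is the area measure of a $\C$-convex domain all of whose supporting hyperplanes are $\C$-spacelike;
\item $\mu$ satisfies
\begin{equation}\label{eq:div}\tag{Div}
\int_{\Sigma_\C^*}\max\bigl(Y(\vec v),0\bigr)\,\dif\mu(Y)=+\infty\qquad\text{for every }\vec v\in\R^{d+1}\setminus\overline\C\,.
\end{equation}
\end{enumerate}
\end{maintheorem}

\subsection*{Hypersurfaces with prescribed Gaussian curvature}

The solutions in (ii) are as regular as the data allow, in every dimension. This settles the two classical problems. Below, $m\geq0$ is an integer, $\beta\in(0,1)$, and H\"older regularity is always local. A complete convex hypersurface is the boundary of a closed convex set with non-empty interior.

\begin{maintheorem}[Euclidean space]\label{thm:C}
Let $\D\subset\Sph^d$ be an open convex set whose closure lies in an open hemisphere, and which is essentially strictly convex in a gnomonic chart. Let $\phi$ be a positive $C^{m,\beta}$ function on $\D$. There is a complete convex $C^{m+2,\beta}$ hypersurface with Gaussian curvature $\phi$, whose Gauss map is a diffeomorphism onto $\D$, if and only if
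\[
\int_{\D\cap H}\frac{\dif\vol_{\Sph^d}}{\phi}=+\infty\qquad\text{for every open hemisphere $H$ meeting $\D$}.
\]
\end{maintheorem}

For strictly convex $\D$, the condition says that $1/\phi$ is integrable near no point of $\partial\D$. Thus no upper bound on $1/\phi$ is needed for existence, and the lower bound reduces to the obviously necessary one.

\begin{maintheorem}[Minkowski space]\label{thm:D}
Let $\D\subseteq\Hy^d$ be an open convex set that is essentially strictly convex in the Klein model, for example $\Hy^d$ or a half-space. Let $\phi$ be a positive $C^{m,\beta}$ function on $\D$, and let $o\in\Hy^d$. There is an entire spacelike convex $C^{m+2,\beta}$ hypersurface of $\R^{d,1}$ with Gaussian curvature $\phi$, whose Gauss map is a diffeomorphism onto $\D$, if and only if
\[
\int_{\D\cap H}\frac{\cosh\dist(o,\vec n)}{\phi(\vec n)}\,\dif\vol_{\Hy^d}(\vec n)=+\infty\qquad\text{for every open half-space $H\subset\Hy^d$ meeting $\D$}.
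\]
\end{maintheorem}

For instance, every smooth function on $\Hy^d$ with $0<\phi\leq Ce^{d\,\dist(o,\cdot)}$ is such a curvature, however fast it decays or oscillates. Uniqueness does not hold in these statements, even for $\phi=1$ on $\Hy^2$ \cite{BSS19}.

\subsection*{Polyhedral cones}

The hypotheses on the cone in Theorems~\ref{thm:A} and~\ref{thm:B} cannot be dropped.

\begin{maintheorem}\label{thm:E}
Assume that $\mathbb P(\C^*)$ is the interior of a polytope $P$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item There is a measure with smooth positive density that satisfies \eqref{eq:div} and is not the area measure of any $\C$-spacelike $\C$-convex domain.
\item If $P$ has more vertices than facets, as the cube does for $d\geq3$, there is such a measure that is not the area measure of any $\C$-convex domain.
\end{enumerate}
\end{maintheorem}

We do not know whether Theorem~\ref{thm:A} holds for simplices. We also do not treat spherical images whose closure contains antipodal points, since they do not come from proper open cones.

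\subsection*{Method of proof}

The task is to solve a Monge--Amp\`ere equation $\MA(u)=\nu$ on a bounded convex domain $\Omega$, knowing nothing about $\nu$ near $\partial\Omega$. If one truncates $\nu$ and fixes the boundary values, the solutions may tend to $-\infty$ and degenerate. For linear elliptic equations one would correct them by Runge approximation, as in the Mittag-Leffler theorem. That tool is not available here.

Instead, we choose the boundary values of each truncated problem by Brouwer's theorem. We impose a finite hierarchy of conditions: at level $j$, the solution must lie above an obstacle $w_j$ near $\partial\Omega$, and touch it near each point of a finite set $S_j\subset\partial\Omega$. The heights of the obstacles are the unknowns. The conditions of level $j+1$ screen off all the mass outside a compact set, so the heights of level $j$ are bounded independently of the truncation. To make the solution spacelike, we dig narrow wells in the obstacles, shaped by the measure $\nu$ itself.

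The analytic tools are classical, and the way we use Brouwer's theorem is modelled on the Poincar\'e--Miranda theorem. A topological choice of approximating problems was used before, in a different form and under growth assumptions, by Chou and Wang \cite{CW96} and by Jian and Wang \cite{JW14} to construct entire solutions of Monge--Amp\`ere equations.

\subsection*{Organisation of the article}

Section~\ref{sec:setting} translates the problem into a Monge--Amp\`ere equation and collects the facts we use. Theorem~\ref{thm:A} is proved in Section~\ref{sec:existence}, Theorem~\ref{thm:B} in Section~\ref{sec:spacelike}, Theorems~\ref{thm:C} and~\ref{thm:D} in Section~\ref{sec:regularity}, and Theorem~\ref{thm:E} in Section~\ref{sec:polytopes}.

\section{Setting and Monge--Amp\`ere measures}\label{sec:setting}

We write $\Leb$ for the Lebesgue measure on $\R^d$, $\kappa_d$ for the volume of the unit ball, and $B(y,r)$, $\cB(y,r)$ for open and closed balls. The \emph{Monge--Amp\`ere measure} of a convex function $u$ on a convex domain is $\MA(u)(E)=\Leb(\partial u(E))$, where $\partial u$ is the subdifferential. It is a Radon measure, and it does not change when an affine function is added to $u$.

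\subsection{Support functions and area measures}\label{subsec:dictionary}

As in \cite[Section~1]{Abl26}, choose coordinates in which
\[
\C^*=\{t\,(y,-1)\mid y\in\Omega,\ t>0\}\,,
\]
where $\Omega\subset\R^d$ is a bounded convex domain (denoted there by $\Omega^*$). We identify $\Omega$ with $\mathbb P(\C^*)$. The affine sphere $\Sigma^*_\C$ is parametrised by $y\mapsto(y,-1)/(-\omega_\C(y))$, for a smooth negative function $\omega_\C$ on $\Omega$. We use the following facts \cite[Propositions~2.6, 2.8 and 4.15]{Abl26}.

The $\C$-convex domains are the sets $K=\{(x,\lambda)\mid\lambda>u^*(x)\}$, where $u:\Omega\to\R$ is an arbitrary convex function and $u^*(x)=\sup_{y\in\Omega}(x\cdot y-u(y))$. The function $u$ is the \emph{support function} of $K$, and
\begin{equation}\label{eq:area}
\Area(K)=(-\omega_\C)\,\MA(u)\,.
\end{equation}
The supporting hyperplanes of $K$ at $(x,u^*(x))$ are those with slope $y\in\partial u^*(x)$, and such a hyperplane is $\C$-spacelike when $y\in\Omega$. Hence $K$ is $\C$-spacelike if and only if $\partial u(\Omega)=\R^d$.

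\begin{definition}[Steep function]
A convex function $u:\Omega\to\R$ is \emph{steep} if, for every $p\in\R^d$, the minimisers of $y\mapsto u(y)-p\cdot y$ form a non-empty compact subset of $\Omega$.
\end{definition}

If $u$ is steep, then $\partial u(\Omega)=\R^d$ and every supporting hyperplane of $K$ is $\C$-spacelike. Indeed, $\partial u^*(p)$ is a convex subset of $\cO$ whose intersection with $\Omega$ is the above set of minimisers. That intersection is non-empty, open and closed in $\partial u^*(p)$, so $\partial u^*(p)\subset\Omega$.

\subsection{Classical facts}

Let $U\subset\R^d$ be a bounded convex domain.
\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} \emph{Dirichlet problem} \cite{Har06}. If $g\in C^0(\overline U)$ is convex and $\nu$ is a finite Borel measure on $U$, there is a unique convex $u\in C^0(\overline U)$ with $\MA(u)=\nu$ and $u=g$ on $\partial U$.
\item\label{M2} \emph{Comparison principle} \cite[Theorem~2.10]{Fig17}. If $u,v\in C^0(\overline U)$ are convex, $\MA(u)\geq\MA(v)$, and $u\leq v$ on $\partial U$, then $u\leq v$ on $U$.
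\item\label{M3} \emph{Compactness} \cite[Theorem~10.9]{Roc70}, \cite[Proposition~2.6]{Fig17}. A locally bounded sequence of convex functions on $U$ has a subsequence converging locally uniformly to a convex function $u$. The Monge--Amp\`ere measures of that subsequence converge vaguely to $\MA(u)$.
\end{enumerate}

We need Alexandrov's estimate in the following form.

\begin{lemma}\label{lem:alex}
Let $U$ have diameter at most $D$, and let $u:U\to\R$ and $\alpha:\R^d\to\R$ be convex. Assume either that $u\in C^0(\overline U)$ and $u\geq\alpha$ on $\partial U$, or that $\partial u(U)=\R^d$. Then
\[
u\geq\alpha-D\bigl(\MA(u)(\{u<\alpha\})/\kappa_d\bigr)^{1/d}\quad\text{on }U\,.
\]
\end{lemma}
\begin{proof}
Let $y_0\in U$ satisfy $h\coloneqq\alpha(y_0)-u(y_0)>0$, and let $a\leq\alpha$ be affine with $a(y_0)=\alpha(y_0)$. For $|q|<h/D$, the function $u(y)-a(y)-q\cdot(y-y_0)$ equals $-h$ at $y_0$ and exceeds $-h$ wherever $u\geq\alpha$. Under either assumption it attains its minimum in $U$, necessarily at a point of $\{u<\alpha\}$. So $\partial u(\{u<\alpha\})$ contains a ball of radius $h/D$.
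\end{proof}

\begin{lemma}\label{lem:slice}
Let $e$ be an extreme point of a compact convex set $Q$, and $V$ an open neighbourhood of $e$. There is an affine function $\ell$ with $\ell(e)>0$ and $Q\cap\{\ell\geq0\}\subset V$.
\end{lemma}
\begin{proof}
The compact convex set $\conv(Q\setminus V)$ does not contain $e$, so it can be strictly separated from $e$.
\end{proof}

\section{The Minkowski problem for arbitrary measures}\label{sec:existence}

Throughout this section, $\Omega\subset\R^d$ is a bounded convex domain of diameter $D$, $G\subseteq\partial\Omega$ is a nowhere flat spanning set, and $\nu$ is a Radon measure on $\Omega$. After a translation, we fix $\rho>0$ with $\cB(0,3\rho)\subset\Omega$. By \eqref{eq:area}, Theorem~\ref{thm:A} is the following statement for $\nu=\mu/(-\omega_\C)$.

\begin{theorem}[Theorem~\ref{thm:A}]\label{thm:exist}
There is a convex function $u:\Omega\to\R$ with $\MA(u)=\nu$.
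\end{theorem}

\subsection{Boundary points in general position}

\begin{lemma}\label{lem:visible}
There is a dense subset $S_\infty$ of $G$ such that $\conv S\cap\partial\Omega=S$ for every finite $S\subset S_\infty$. In particular, $\xi\notin\conv(S\setminus\{\xi\})$ for all $\xi\in S$.
\end{lemma}
\begin{proof}
Convex functions are differentiable almost everywhere, so the points with a unique supporting hyperplane are dense in $\partial\Omega$. Every hyperplane meets $G$ in a relatively closed, nowhere dense set. Let $(V_n)$ be a countable base of non-empty open subsets of $G$. We can choose inductively a point $\xi_n\in V_n$ that has a unique supporting hyperplane $H_n$ and does not lie in $H_1\cup\dots\cup H_{n-1}$.

No supporting hyperplane of $\Omega$ contains two points of $S_\infty\coloneqq\{\xi_n\mid n\geq1\}$. If a convex combination of points of $S$ lies on $\partial\Omega$, a supporting hyperplane there contains every point with positive weight. Hence there is only one such point.
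\end{proof}

We say that a set $X$ is \emph{$\delta$-dense along $G$} if every point of $G$ is at distance at most $\delta$ from a point of $X$.

\begin{lemma}\label{lem:hull}
If a finite set $X$ is $\delta$-dense along $G$, then $\conv X$ contains every $y\in\Omega$ with $\dist(y,\partial\Omega)>\delta$.
\end{lemma}
\begin{proof}
We have $\cB(y,\delta)\subset\conv G\subset\conv X+\cB(0,\delta)$. Thus $e\cdot y\leq\max_{z\in X}e\cdot z$ for every unit vector $e$.
\end{proof}

\subsection{The obstacles}\label{subsec:data}

We first fix some data, by induction on the \emph{level} $j\geq1$. The order of the choices matters. Start with $S_0=\emptyset$, $\delta_0=\rho$ and $W_1=1$.

\begin{enumerate}[label=\textbf{Step \arabic*.},leftmargin=*,itemsep=4pt]
\item Choose a finite set $S_j\subset S_\infty$ that contains $S_{j-1}$ and is $\delta_{j-1}$-dense along $G$. It has at least two points, by Lemma~\ref{lem:hull} applied to $S_1$. Choose $r_j\in(0,\delta_{j-1}]$ smaller than $\dist(\xi,\conv(S_j\setminus\{\xi\}))$ for all $\xi\in S_j$.

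\item Choose $\gamma_j\in(0,r_j)$ so small that the balls $\cB(\xi,2\gamma_j)$, $\xi\in S_j$, are disjoint, that
\begin{equation}\label{eq:sep}
\dist\bigl(y,\conv(S_j\setminus\{\xi\})\bigr)\geq3\gamma_j\quad\text{for all }\xi\in S_j\text{ and }y\in\cB(\xi,r_j)\,,
\end{equation}
and that the compact set
\[
A_j\coloneqq\{y\in\cO\mid\dist(y,\conv S_j)\leq3\gamma_j\ \text{and}\ \dist(y,S_j)\geq r_j\}
\]
is contained in $\Omega$. The last requirement can be met because the compact set $\partial\Omega\cap\{\dist(\cdot,S_j)\geq r_j\}$ does not meet $\conv S_j$.

\item Set $E_j\coloneqq D(\nu(A_j)/\kappa_d)^{1/d}<+\infty$. If $j\geq2$, set
\begin{equation}\label{eq:constants}
\Lambda_{j-1}\coloneqq\frac{2W_{j-1}+M_{j-1}+E_j}{\gamma_{j-1}}\qquad\text{and}\qquad W_j\coloneqq D\Lambda_{j-1}\,.
\end{equation}

\item Choose $M_j\geq0$, continuous functions $\psi_{j,\xi}:\R^d\to[-M_j,0]$ supported in $B(\xi,\gamma_j)$ for $\xi\in S_j$, and a number $\delta_j\in(0,\gamma_j/4]$.
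\end{enumerate}

Everything in this section holds for arbitrary choices in Step~4. For Theorem~\ref{thm:exist} one may take $\psi_{j,\xi}=0$, $M_j=0$ and $\delta_j=\gamma_j/4$. A different choice will be made in Section~\ref{sec:spacelike}. Note that $\delta_j\to0$, and that $W_{j+1}\geq W_j+M_j$ since $\gamma_j<D$.

Fix continuous functions $\chi_{j,\xi}:\R^d\to[0,1]$, equal to $1$ on $\cB(\xi,\gamma_j)$ and to $0$ outside $B(\xi,2\gamma_j)$. Our unknowns are the \emph{heights}
\[
b_{j,\xi}\in[-W_j,W_{j+1}]\,,\qquad\xi\in S_j\,.
\]
They determine the \emph{obstacles} $w_1\coloneqq0$ and
\[
w_{j+1}\coloneqq W_{j+1}+\sum_{\xi\in S_j}\bigl((b_{j,\xi}-W_{j+1})\,\chi_{j,\xi}+\psi_{j,\xi}\bigr)\,.
\]
Whatever the heights, we have $-W_j-M_j\leq w_{j+1}\leq W_{j+1}$, and hence $|w_j|\leq W_j$ for all $j$. Moreover,
\begin{equation}\label{eq:obstacle}
w_{j+1}=b_{j,\xi}+\psi_{j,\xi}\ \text{ on }\cB(\xi,\gamma_j)\,,\qquad w_{j+1}\geq\min_{\xi\in S_j}(b_{j,\xi}+\psi_{j,\xi})\ \text{ on }\R^d.
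\end{equation}

For a non-empty $S\subseteq S_j$, consider the convex $\Lambda_j$-Lipschitz function
\[
\alpha_{j,S}(y)\coloneqq-W_j-M_j+\Lambda_j\bigl(\dist(y,\conv S)-2\gamma_j\bigr)\,.
\]

\begin{lemma}\label{lem:barrier}
We have $\alpha_{j,S}\geq W_j+E_{j+1}$ wherever $\dist(\cdot,\conv S)\geq3\gamma_j$. If $b_{j,\xi}=W_{j+1}$ for all $\xi\in S_j\setminus S$, then $\alpha_{j,S}\leq w_{j+1}$ on $\cO$.
\end{lemma}
\begin{proof}
The first claim follows from \eqref{eq:constants}. On the balls $B(\xi,2\gamma_j)$ with $\xi\in S$, we have $\alpha_{j,S}\leq-W_j-M_j\leq w_{j+1}$. On the rest of $\cO$, we have $w_{j+1}\geq W_{j+1}-M_j=D\Lambda_j-M_j\geq\alpha_{j,S}$.
\end{proof}

\subsection{Balanced solutions}

The next proposition is the core of the argument. Its point is that the bounds $W_j$ and the sets $A_j$ do not depend on the truncation index $k$.

\begin{proposition}\label{prop:balance}
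For every $k\geq1$, there are heights $b_{j,\xi}$ \textup{(}$1\leq j\leq k$, $\xi\in S_j$\textup{)} and a convex function $u_k\in C^0(\cO)$ with $\MA(u_k)=\nu|_{A_{k+1}}$ such that, for all $1\leq j\leq k$,
\begin{enumerate}[label=\textup{(\alph*$_j$)}]
\item $u_k\geq w_j$ on $\cO\setminus A_j$;
\item for each $\xi\in S_j$, the minimum of $u_k-w_j$ on $\cO\cap\cB(\xi,r_j)$ is $0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $b=(b_{j,\xi})$ range over the box $\mathcal Q=\prod_{j=1}^k[-W_j,W_{j+1}]^{S_j}$.

\smallskip\noindent\textbullet\ \emph{The fixed point.} Let $g_b$ be the supremum of the $\Lambda_k$-Lipschitz affine functions that are at most $w_{k+1}$ on $\cO$. It is convex and Lipschitz. On $\cO$, it lies below $w_{k+1}$ and above every convex $\Lambda_k$-Lipschitz function $\alpha:\R^d\to\R$ with $\alpha\leq w_{k+1}$ on $\cO$. By \ref{M1}, there is a unique convex $u_b\in C^0(\cO)$ with
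\[
\MA(u_b)=\nu|_{A_{k+1}}\qquad\text{and}\qquad u_b=g_b\ \text{ on }\partial\Omega\,.
\]
If $w_{k+1}$ changes by at most $\varepsilon$ in uniform norm, then so does $g_b$, and so does $u_b$ by \ref{M2}. Therefore the numbers
\[
\Theta_{j,\xi}(b)\coloneqq\min_{\cO\cap\cB(\xi,r_j)}(u_b-w_j)\,,\qquad1\leq j\leq k,\ \xi\in S_j\,,
\]
depend continuously on $b$. By Brouwer's theorem, the map sending $b\in\mathcal Q$ to the nearest point projection of $b-\Theta(b)$ onto $\mathcal Q$ has a fixed point. From now on $b$ is that point and $u=u_b$. The projection acts coordinate by coordinate, so
\begin{equation}\label{eq:fixed}
\Theta_{j,\xi}>0\ \Longrightarrow\ b_{j,\xi}=-W_j\,,\qquad\qquad\Theta_{j,\xi}<0\ \Longrightarrow\ b_{j,\xi}=W_{j+1}\,.
\end{equation}

We prove (a$_j$) and (b$_j$) by descending induction. Let $j\leq k$ and, if $j<k$, assume (a$_{j+1}$) and (b$_{j+1}$).

\smallskip\noindent\textbullet\ \emph{A lower bound.} Let $S\subseteq S_j$ be non-empty, with $b_{j,\xi}=W_{j+1}$ for all $\xi\in S_j\setminus S$. We claim that
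\begin{equation}\label{eq:lower}
u(y)\geq W_j\quad\text{for all }y\in\cO\text{ with }\dist(y,\conv S)\geq3\gamma_j\,.
\end{equation}
Put $\alpha=\alpha_{j,S}$, so that $\alpha\leq w_{j+1}$ on $\cO$ by Lemma~\ref{lem:barrier}. If $j<k$, then (a$_{j+1}$) gives $\{u<\alpha\}\subseteq A_{j+1}\subset\Omega$. If $j=k$, then $u=g_b\geq\alpha$ on $\partial\Omega$, and $\MA(u)$ has total mass $\nu(A_{k+1})$. In both cases,
\[
u\geq\alpha\ \text{ on }\partial\Omega\qquad\text{and}\qquad\MA(u)(\{u<\alpha\})\leq\nu(A_{j+1})\,.
\]
Lemma~\ref{lem:alex} yields $u\geq\alpha-E_{j+1}$ on $\cO$, and \eqref{eq:lower} follows from Lemma~\ref{lem:barrier}.

\smallskip\noindent\textbullet\ \emph{An upper bound.} For each $\xi\in S_j$, we claim that
\begin{equation}\label{eq:upper}
u(z)\leq b_{j,\xi}\quad\text{for some }z\in\cO\cap\cB(\xi,r_j)\,.
\end{equation}
If $j=k$, take $z=\xi$, where $u=g_b\leq w_{k+1}$. If $j<k$, then $\xi\in S_{j+1}$, and (b$_{j+1}$) gives $z\in\cO\cap\cB(\xi,r_{j+1})$ with $u(z)=w_{j+1}(z)$. In both cases $|z-\xi|\leq\gamma_j<r_j$, so $w_{j+1}(z)\leq b_{j,\xi}$ by \eqref{eq:obstacle}.

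\smallskip\noindent\textbullet\ \emph{Conclusion.} Suppose that $\Theta_{j,\xi}>0$. Then \eqref{eq:fixed} and \eqref{eq:upper} give $u(z)\leq-W_j\leq w_j(z)$ at a point of $\cO\cap\cB(\xi,r_j)$, a contradiction.

Suppose that $\Theta_{j,\xi}<0$. Then $b_{j,\xi}=W_{j+1}$, so \eqref{eq:lower} applies to $S=S_j\setminus\{\xi\}$. With \eqref{eq:sep}, it gives $u\geq W_j\geq w_j$ on $\cO\cap\cB(\xi,r_j)$, again a contradiction. This proves (b$_j$).

Finally, let $y\in\cO\setminus A_j$. If $\dist(y,S_j)<r_j$, then $u(y)\geq w_j(y)$ by (b$_j$). Otherwise $\dist(y,\conv S_j)>3\gamma_j$, and $u(y)\geq W_j\geq w_j(y)$ by \eqref{eq:lower} with $S=S_j$. This proves (a$_j$).
\end{proof}

\subsection{Existence of a solution}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Let $(u_k)$ be given by Proposition~\ref{prop:balance}. The open sets $\Omega_j\coloneqq\{y\in\Omega\mid\dist(y,\partial\Omega)>2\delta_{j-1}\}$ increase to $\Omega$.

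Let $k\geq j$. By (b$_j$), the equality $u_k=w_j$ holds on a finite set that is $2\delta_{j-1}$-dense along $G$. By Lemma~\ref{lem:hull} and convexity, $u_k\leq W_j$ on $\Omega_j$. For $j=1$ we have $w_1=0$, so the same argument gives
\begin{equation}\label{eq:centre}
u_k\leq0\quad\text{on }\cB(0,\rho)\,.
\end{equation}
On the other hand, (a$_1$) and Lemma~\ref{lem:alex} with $\alpha=0$ give $u_k\geq-E_1$ on $\Omega$.

By \ref{M3}, a subsequence of $(u_k)$ converges locally uniformly to a convex function $u:\Omega\to\R$. Lemma~\ref{lem:hull} and $r_j\leq\delta_{j-1}$ show that $\Omega_j\subseteq A_j$. Hence $\MA(u_k)=\nu$ on $\Omega_{k+1}$, and $\MA(u)=\nu$.
\end{proof}

\section{Spacelike solutions}\label{sec:spacelike}

We say that $\nu$ is \emph{infinite near} $\xi\in\partial\Omega$ if $\nu(\Omega\cap V)=+\infty$ for every open neighbourhood $V$ of $\xi$. In the first two subsections we keep the notation of Section~\ref{sec:existence} and prove the following.

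\begin{theorem}\label{thm:steep}
Let $G$ be a nowhere flat spanning set of $\Omega$, and let $\nu$ be a Radon measure on $\Omega$ that is infinite near every point of $G$. Then there is a steep convex function $u:\Omega\to\R$ with $\MA(u)=\nu$.
\end{theorem}

\subsection{Wells}

We now construct the functions $\psi_{j,\xi}$ of Step~4. The idea is as follows. Suppose that a solution follows the profile $\psi$ along $\partial\Omega$. Then the mass of $\nu$ on a compact set $L$ pulls it lower on $L$ than the profile ever gets near $\partial\Omega$, and this remains true after a bounded tilt.

\begin{lemma}\label{lem:well}
Let $\nu$ be infinite near $\xi\in G$, and let $\gamma,W,R>0$. There are a non-empty compact set $L\subset\Omega$ and a continuous function $\psi\leq0$ on $\R^d$, supported in $B(\xi,\gamma)$, such that for every $\varepsilon>0$ there is $\delta>0$ with the following property. Let $b\geq-W$, and let $u\in C^0(\cO)$ be convex with
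\begin{enumerate}[label=\textup{(\roman*)}]
\item $\MA(u)\geq\nu|_L$, and $u\leq0$ on $\cB(0,\rho)$;
\item every point of $G\cap B(\xi,\gamma/2)$ is at distance at most $\delta$ from a point $z\in\cO$ with $u(z)\leq b+\psi(z)$.
\end{enumerate}
Then, for all $y\in\cO$ and $|p|\leq R$,
\begin{equation}\label{eq:well}
b+\psi(y)-p\cdot y\ \geq\ \min_{y'\in L}\bigl(u(y')-p\cdot y'\bigr)+\dist(y,\conv L)-\varepsilon\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $\pi:\R^d\setminus\{0\}\to\partial\Omega$ be the radial projection. Since $G$ is open in $\partial\Omega$, there is a ball $B=B(\xi,\sigma)$ with $\sigma<\min(\gamma,1)$, $0\notin\cB$ and $\pi(\cB)\subset G\cap B(\xi,\gamma/2)$.

Put $N=(R+1)(D+2)$ and choose a compact set $L\subset\Omega\cap B(\xi,\sigma/2)$ with
\[
\nu(L)>\kappa_d\bigl(2(W+N)/\sigma\bigr)^d\,.
\]
Let $v\in C^0(\cB)$ be the convex function with $\MA(v)=\nu|_L$ and $v=W$ on $\partial B$, and put $M=-\min v$. The subgradients of $v$ at points of $L$ have norm at most $2(W+M)/\sigma$. Since $\Leb(\partial v(L))=\nu(L)$, it follows that $M>N$. Define $\psi=\min(v,0)$ on $\cB$ and $\psi=0$ elsewhere. As $W>0$, this function is continuous and supported in $B$.

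\smallskip\noindent\textbullet\ \emph{A lower bound for $\psi$.} Set $I(q)=\min_{y'\in L}(v(y')-q\cdot y')$. We claim that
\begin{equation}\label{eq:I}
\psi(y)-q\cdot y\geq I(q)\quad\text{for all }y\in\cO\text{ and }|q|\leq R+1\,.
\end{equation}
Let $y_q$ minimise $\psi(y)-q\cdot y$ on $\cO\cup\cB$, a set of diameter at most $D+2$. Comparing with a minimum point of $v$, we get $\psi(y_q)\leq-M+N<0$. So $y_q\in B$ and $\psi=v$ near $y_q$, whence $q\in\partial v(y_q)$. As $\Leb(\partial v(B\setminus L))=0$, we have $y_q\in L$ for almost every $q$. This gives \eqref{eq:I} for almost every $q$, and then for every $q$ by continuity.

Now let $y\in\cO$ and $|p|\leq R$. Choose a vector $e$ with $|e|\leq1$ and $e\cdot y-\max_{y'\in L}e\cdot y'=\dist(y,\conv L)$. We have $I(p+e)\geq I(p)-\max_{y'\in L}e\cdot y'$, so \eqref{eq:I} with $q=p+e$ gives
\begin{equation}\label{eq:psi}
\psi(y)-p\cdot y\geq I(p)+\dist(y,\conv L)\,.
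\end{equation}

\smallskip\noindent\textbullet\ \emph{An upper bound for $u$.} Given $\varepsilon>0$, choose $\eta\in(0,1)$ so small that $L\subset(1-\eta)\Omega$, that $\eta(W+M)\leq\varepsilon/2$, and that $|\psi(z)-\psi(y)|\leq\varepsilon/2$ whenever $|z-y|\leq\eta(D+\rho)$. Put $\delta=\eta\rho$ and $U=B\cap(1-\eta)\Omega$. The set $U$ is a convex domain containing $L$.

Let $u$ and $b$ be as in the statement, and let $y\in\overline U$. Write $y=(1-\lambda)\zeta$ with $\zeta=\pi(y)$ and $\eta\leq\lambda<1$. Let $z$ be the point that (ii) provides for $\zeta$. Then $y=(1-\lambda)z+\lambda z'$, where $z'=(1-\lambda)(\zeta-z)/\lambda$ lies in $\cB(0,\rho)$. By (i), convexity and $b\geq-W$,
\begin{equation}\label{eq:cone}
u(y)\leq(1-\lambda)\bigl(b+\psi(z)\bigr)\leq b+(1-\lambda)\psi(z)+\lambda W\,.
\end{equation}
If $y\in\partial U\cap\partial B$, this gives $u(y)\leq b+W=b+v(y)$. At any other point of $\partial U$ we have $\lambda=\eta$, so that $|z-y|\leq\eta(D+\rho)$, and \eqref{eq:cone} gives
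\[
u(y)\leq b+\psi(z)+\eta(M+W)\leq b+\psi(y)+\varepsilon\leq b+v(y)+\varepsilon\,.
\]
Since $\MA(u)\geq\MA(v)$ on $U$, the comparison principle \ref{M2} yields $u\leq b+v+\varepsilon$ on $U$. In particular,
\[
\min_{y'\in L}\bigl(u(y')-p\cdot y'\bigr)\leq b+I(p)+\varepsilon\,.
\]
Together with \eqref{eq:psi}, this proves \eqref{eq:well}.
\end{proof}

\subsection{Existence of a steep solution}

\begin{proof}[Proof of Theorem~\ref{thm:steep}]
We specify Step~4 of subsection~\ref{subsec:data}. At that stage $S_j$, $\gamma_j$ and $W_j$ are already known. For each $\xi\in S_j$, Lemma~\ref{lem:well} with $(\gamma,W,R)=(\gamma_j,W_j,j)$ provides $L_{j,\xi}$ and $\psi_{j,\xi}$. Set
\[
M_j=\max_{\xi\in S_j}\|\psi_{j,\xi}\|_\infty\,,\qquad L_j=\conv\bigcup_{\xi\in S_j}L_{j,\xi}\,,\qquad\varepsilon_j=\tfrac13\dist(L_j,\partial\Omega)>0\,.
\]
Choose $\delta_j\in(0,\gamma_j/4]$ so that $2\delta_j$ is at most each of the numbers $\delta$ that the lemma associates with $\varepsilon=\varepsilon_j$.

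Let $(u_k)$ and $u$ be as in the proof of Theorem~\ref{thm:exist}, so that $\MA(u)=\nu$. Fix $j$, and let $k>j$ be so large that $L_j\subset A_{k+1}$. We check that $u_k$ and $b_{j,\xi}$ satisfy the hypotheses of Lemma~\ref{lem:well} for every $\xi\in S_j$. We have $b_{j,\xi}\geq-W_j$, and (i) follows from \eqref{eq:centre} and the choice of $k$. By (b$_{j+1}$), every point of $G\cap B(\xi,\gamma_j/2)$ is at distance at most $2\delta_j$ from a point $z\in\cO$ with $u_k(z)=w_{j+1}(z)$. That point lies in $B(\xi,\gamma_j)$, so (ii) follows from \eqref{eq:obstacle}.

Consider the compact subset $Q_j=A_{j+1}\cup\{\dist(\cdot,L_j)\leq2\varepsilon_j\}$ of $\Omega$. Let $y\in\Omega\setminus Q_j$ and $|p|\leq j$. By (a$_{j+1}$) and \eqref{eq:obstacle}, there is $\xi\in S_j$ with $u_k(y)\geq b_{j,\xi}+\psi_{j,\xi}(y)$. Hence \eqref{eq:well} gives
\[
u_k(y)-p\cdot y\geq\min_{y'\in L_j}\bigl(u_k(y')-p\cdot y'\bigr)+\varepsilon_j\,.
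\]
The same inequality holds for the limit $u$. Therefore $u(y)-p\cdot y$ attains its minimum over $\Omega$, and only at points of $Q_j$. Since $j$ is arbitrary, $u$ is steep.
\end{proof}

\subsection{The necessary and sufficient condition}

A \emph{cap} of $\Omega$ is a non-empty set $\Omega\cap\{\ell>0\}$ with $\ell$ affine.

\begin{theorem}[Theorem~\ref{thm:B}]\label{thm:iff}
Let $\Omega$ be essentially strictly convex and $\nu$ a Radon measure on $\Omega$. The following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\nu=\MA(u)$ for a convex function $u$ with $\partial u(\Omega)=\R^d$;
\item $\nu=\MA(u)$ for a steep convex function $u$;
\item every cap of $\Omega$ has infinite $\nu$-measure.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (ii) implies (i). Assume (i). After subtracting an affine function, we may suppose $u\geq0$. Let $\ell$ be affine and let $z\in\Omega$ satisfy $\ell(z)>0$. For $t>0$ we have $\{u<t\ell\}\subseteq\{\ell>0\}$, so Lemma~\ref{lem:alex} gives
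\[
u(z)\geq t\ell(z)-D\bigl(\nu(\Omega\cap\{\ell>0\})/\kappa_d\bigr)^{1/d}\,.
\]
Letting $t\to+\infty$ proves (iii).

Assume (iii), and let $G$ be a spanning set made of extreme points. It contains no segment, so it is nowhere flat. By Lemma~\ref{lem:slice}, every neighbourhood of a point of $G$ contains a cap. Thus $\nu$ is infinite near every point of $G$, and Theorem~\ref{thm:steep} gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Put $\nu=\mu/(-\omega_\C)$. The affine functions on $\R^d$ are the functions $\ell_{\vec v}(y)=\vec v\cdot(y,-1)$, and $\ell_{\vec v}$ is positive somewhere on $\Omega$ exactly when $\vec v\notin\overline\C$. The integral in \eqref{eq:div} equals $\int_\Omega\max(\ell_{\vec v},0)\,\dif\nu$. For every $c>0$, it lies between $c\,\nu(\{\ell_{\vec v}>c\})$ and $(\sup_\Omega\ell_{\vec v})\,\nu(\{\ell_{\vec v}>0\})$. So \eqref{eq:div} holds if and only if every cap has infinite $\nu$-measure.

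By subsection~\ref{subsec:dictionary}, Theorem~\ref{thm:iff} now gives the implications (i)$\Rightarrow$(iii)$\Rightarrow$(ii) of Theorem~\ref{thm:B}. The implication (ii)$\Rightarrow$(i) is immediate.
\end{proof}

\section{Regularity of the solution}\label{sec:regularity}

We use two theorems of Caffarelli. Let $u$ be a convex function on a bounded convex domain $U$, with $\MA(u)=f\Leb$ and $f$ between two positive constants.
\begin{enumerate}[label=(M\arabic*),start=4]
\item\label{M4} If $a$ is a supporting affine function of $u$, then $\{u=a\}$ is a single point or has no extreme point in $U$ \cite{Caf90a}, \cite[Theorem~4.10]{Fig17}.
\item\label{M5} If $u$ is strictly convex and $f$ is $C^{m,\beta}$, then $u$ is $C^{m+2,\beta}$. This is \cite{Caf90b} for $m=0$, and follows from Schauder theory for $m\geq1$.
\end{enumerate}

\begin{theorem}\label{thm:smooth}
Let $\Omega$ be essentially strictly convex and $f$ a positive $C^{m,\beta}$ function on $\Omega$. The following are equivalent:
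\begin{enumerate}[label=\textup{(\roman*)}]
\item there is a convex $C^{m+2,\beta}$ function $h:\R^d\to\R$ such that $\grad h$ is a diffeomorphism onto $\Omega$ and $f(\grad h)\det\Hess h=1$;
\item the integral of $f$ over every cap of $\Omega$ is infinite.
\end{enumerate}
\end{theorem}
\begin{proof}
If (i) holds, the Legendre transform $u$ of $h$ satisfies $\MA(u)=f\Leb$ on $\Omega$ and $\partial u(\Omega)=\R^d$. So (ii) follows from Theorem~\ref{thm:iff}.

If (ii) holds, Theorem~\ref{thm:iff} gives a steep $u$ with $\MA(u)=f\Leb$. Let $a$ be a supporting affine function of $u$. The convex set $\{u=a\}$ is compact, so it lies in a convex domain $U$ with $\overline U\subset\Omega$, and it has an extreme point there. By \ref{M4}, it is a single point. Thus $u$ is strictly convex, and it is $C^{m+2,\beta}$ by \ref{M5}. Since $\det\Hess u=f>0$, the bijection $\grad u:\Omega\to\R^d$ is a $C^{m+1,\beta}$ diffeomorphism. Its inverse is the gradient of $h=u^*$, which satisfies (i).
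\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
After a rotation, $\D$ is the image of a bounded convex domain $\Omega$ under the map $y\mapsto\vec n(y)=(y,-1)/\sqrt{1+|y|^2}$. A closed convex set with all its outer normals in $\D$ is the epigraph of a supremum $h$ of affine functions with slopes in $\Omega$. Since $\Omega$ is bounded, $h$ is finite on $\R^d$. So the hypersurfaces in question are entire graphs.

The graph of $h$ has outer normal $\vec n(\grad h)$ and Gaussian curvature $(1+|\grad h|^2)^{-(d+2)/2}\det\Hess h$. Hence the problem is that of Theorem~\ref{thm:smooth}(i), with
\[
f\Leb=\frac{(1+|y|^2)^{-(d+2)/2}}{\phi}\,\Leb=\frac{(1+|y|^2)^{-1/2}}{\phi}\,\vol_{\Sph^d}\,.
\]
The factor $(1+|y|^2)^{-1/2}$ lies between two positive constants on $\Omega$, and caps correspond to the non-empty intersections of $\D$ with open hemispheres.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
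Use the Klein model $y\mapsto\vec n(y)=(y,1)/\sqrt{1-|y|^2}$ centred at $o$, and let $\Omega$ correspond to $\D$. The graph of a convex function $h$ with $|\grad h|<1$ has future normal $\vec n(\grad h)$ and Gaussian curvature $(1-|\grad h|^2)^{-(d+2)/2}\det\Hess h$. We apply Theorem~\ref{thm:smooth} with
\[
f\Leb=\frac{(1-|y|^2)^{-(d+2)/2}}{\phi}\,\Leb=\frac{\cosh\dist(o,\vec n)}{\phi}\,\vol_{\Hy^d}\,.
\]
Every non-empty intersection of $\D$ with an open half-space of $\Hy^d$ is a cap, and every cap contains such an intersection.
\end{proof}

\begin{remark*}
The same argument applies in the affine setting. Under the hypothesis of Theorem~\ref{thm:B}, a positive $C^{m,\beta}$ function $\phi$ on $\mathbb P(\C^*)$ is the $\C$-curvature \cite[Section~4]{Abl26} of a $\C$-spacelike domain with locally uniformly convex $C^{m+2,\beta}$ boundary if and only if $\phi^{-1}\vol_{\Sigma_\C}$ satisfies \eqref{eq:div}. One takes $f=(-\omega_\C)^{-d-2}/\phi$.
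\end{remark*}

\section{Polyhedral cones}\label{sec:polytopes}

The obstruction behind Theorem~\ref{thm:E} is a count. When a sequence of solutions degenerates, the extreme points of the set where it stays bounded occur only where the mass blows up. A whole facet can be covered by one round ball, and a round ball accounts for at most one extreme point.

\begin{lemma}\label{lem:degenerate}
Let $(u_k)$ be non-negative convex functions on a bounded convex domain $\Omega$, uniformly bounded on an open ball $B_0\subset\Omega$. After passing to a subsequence, the closure $Q$ of the convex set $Q_0=\{y\in\Omega\mid\sup_ku_k(y)<+\infty\}$ has the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The measures $\MA(u_k)$ are uniformly bounded on every compact subset of $\inte Q$.
\item Let $e$ be an extreme point of $Q$. Assume that $e\in\Omega$, or that $\partial u_k(\Omega)=\R^d$ for all $k$. Then $\MA(u_k)(\Omega\cap V)$ is unbounded for every open neighbourhood $V$ of $e$.
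\end{enumerate}
\end{lemma}
\begin{proof}
Pass to a subsequence that converges in $[0,+\infty]$ at each point of a countable dense set $\Delta\subset\Omega$. On $\inte Q=\inte Q_0$ the functions $u_k$ are locally uniformly bounded, hence locally uniformly Lipschitz. This gives (a).

Suppose that, along a further subsequence, points $y_k\in\Omega$ converge to $y$ and $u_k(y_k)$ stays bounded. We claim that $y\in Q$. Each point of the open set $\bigcup_{0\leq t<1}((1-t)B_0+ty)\subset\Omega$ eventually lies in $\conv(B_0\cup\{y_k\})$, so $u_k$ is bounded at that point along the subsequence. The points of $\Delta$ in this open set therefore belong to $Q_0$, and the claim follows.

To prove (b), take an open ball $B$ centred at $e$ with $\cB\subset V$, and with $\cB\subset\Omega$ if $e\in\Omega$. By Lemma~\ref{lem:slice}, there is an affine $\ell$ with $\ell(e)>0$ and $Q\cap\{\ell\geq0\}\subset B$. Pick $z\in Q_0$ with $\ell(z)>0$, and let $t>0$.

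For large $k$ we have $u_k\geq t\ell$ on $\Omega\setminus B$. Otherwise the claim would produce a point of $Q\cap\{\ell\geq0\}$ outside $B$. We apply Lemma~\ref{lem:alex} with $U=B$ if $e\in\Omega$, and with $U=\Omega$ otherwise. For large $k$, and $D$ the diameter of $\Omega$, it gives
\[
u_k(z)\geq t\ell(z)-D\bigl(\MA(u_k)(\Omega\cap B)/\kappa_d\bigr)^{1/d}\,.
\]
Since $u_k(z)$ is bounded and $t$ is arbitrary, (b) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:E}]
Let $P=\cO$ have $N$ vertices, with $0\in\Omega$. In case (1), let $\mathcal F$ consist of a single facet of $P$, and call a convex function $u$ on $\Omega$ \emph{admissible} if $\partial u(\Omega)=\R^d$. In case (2), let $\mathcal F$ consist of all the facets, and call every convex function admissible. We must find a smooth positive $f$ on $\Omega$, with infinite integral over every cap, such that $\MA(u)=f\Leb$ has no admissible solution. The measure $(-\omega_\C)f\Leb$ then has the required properties.

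\smallskip\noindent\textbullet\ \emph{The densities.} For $F\in\mathcal F$ and $n\geq1$, choose a closed ball $O_{n,F}$ containing $F$ in its interior, such that $O_{n,F}\cap P$ lies within distance $1/n$ of $F$ and, for $n\geq2$, inside $O_{n-1,F}$. A very large ball tangent to a hyperplane parallel and close to $F$ will do. Let $\varphi_n\geq0$ be a smooth function on $\R^d$ that is positive exactly on $\bigcup_{F\in\mathcal F}\inte O_{n,F}$. For a sequence $c=(c_n)$ of positive numbers, put
\[
f_c(y)=\sum_{v\text{ vertex of }P}|y-v|^{-d}+\sum_{n\geq1}c_n\varphi_n(y)\,.
\]
The second sum is locally finite on $\Omega$, so $f_c$ is smooth and positive. Its integral over any cap is infinite, because an affine function that is positive somewhere on $P$ is positive at a vertex.

Fix $\theta\in(0,1)$ such that $\theta P$ is not contained in the convex hull of $N-1$ points of $P$. Such a $\theta$ exists: otherwise, by compactness, $P$ itself would be such a convex hull.

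\smallskip\noindent\textbullet\ \emph{The claim.} Given $c_1,\dots,c_{n-1}$, we claim that there is $c_n$ with the following property: whatever the later terms of $c$, no admissible solution of $\MA(u)=f_c\Leb$ satisfies $u\geq0$ on $\Omega$ and $u\leq n$ on $\theta P$.

Suppose not. Then there are such solutions $u_k$ for sequences $c$ with the given first terms and with $c_n=k$. Let $Q\supseteq\theta P$ be given by Lemma~\ref{lem:degenerate}. By (a), $\inte Q$ does not meet $\{\varphi_n>0\}$, and so neither does $Q$. Thus, for each $F\in\mathcal F$, the set $Q\cap O_{n,F}$ is a convex subset of a sphere, and has at most one point.

Let $e$ be an extreme point of $Q$ that lies in none of the balls $O_{n,F}$. Near $e$, the density of $\MA(u_k)$ does not depend on $k$, and it is integrable unless $e$ is a vertex of $P$.

In case (1), property (b) forces $e$ to be a vertex of $P$ outside the chosen facet. A facet has at least $d$ vertices, so $Q$ has at most $N-d+1\leq N-1$ extreme points.

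In case (2), the balls cover $\partial\Omega$, so $e\in\Omega$, which contradicts (b). Hence $Q$ has at most $\#\mathcal F\leq N-1$ extreme points.

In both cases this contradicts $\theta P\subseteq Q\subseteq P$, and the claim is proved.

\smallskip\noindent\textbullet\ \emph{Conclusion.} Choose the terms $c_n$ one after the other, using the claim. Suppose that $\MA(u)=f_c\Leb$ has an admissible solution. After subtracting an affine function, it is non-negative and still admissible. It is bounded by some integer $n$ on the compact set $\theta P\subset\Omega$, contrary to the choice of $c_n$.
\end{proof}

\end{document}
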